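\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathscr P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Ultrametric subsets with large Hausdorff dimension\\ at every distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that for every $D\ge 2$, a compact metric space $X$ of finite Hausdorff dimension has a compact subset $S$ that embeds into an ultrametric space with distortion $D$ and satisfies
$$\dim_H(S)\ge \frac{D-2}{D-2+C}\,\dim_H(X),$$
where $C$ is a universal constant. Up to the value of $C$, this is sharp for every $D\ge 2$, even for embeddings into Hilbert space. In particular, at distortion exactly $2$ no positive dimension can be guaranteed. Analogous results hold for finite metric spaces, answering a question of Naor and Tao. We also show that the dilation of balls in the ultrametric skeleton theorem can be taken to be a universal constant.
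\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A map $f:(X,d_X)\to (Y,d_Y)$ has distortion at most $D$ if for some $\lambda>0$,
$$\forall x,y\in X,\qquad \lambda d_X(x,y)\le d_Y(f(x),f(y))\le D\lambda d_X(x,y).$$
We call $X$ \emph{$D$-Euclidean} if it admits such a map into Hilbert space, and \emph{$D$-ultrametric} if it admits such a map into an ultrametric space. For separable spaces the second property implies the first~\cite{VT}.

Seeking a metric counterpart of Dvoretzky's theorem, Bourgain, Figiel and Milman~\cite{BFM} introduced the largest integer $R(n,D)$ such that every $n$-point metric space has a $D$-Euclidean subset of size $R(n,D)$. Bartal, Linial, Mendel and Naor~\cite{BLMN} discovered that $R(n,D)$ is logarithmic in $n$ when $1<D<2$ and polynomial when $D>2$. Whether it is polynomial at $D=2$ was left open. Let $\theta^*(D)$ be the supremum of those $\theta\ge 0$ for which, for all large $n$, every $n$-point metric space has a $D$-ultrametric subset of size at least $n^\theta$. By~\cite{BLMN,MN07}, $1-\theta^*(D)$ is of order $1/D$ as $D\to\infty$. The best known lower bounds, due to Naor and Tao~\cite{NT}, are
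\begin{equation}\label{eq:NT}
\theta^*(D)\ge 1-\frac{2e}{D}\qquad\text{and}\qquad \theta^*(2+\delta)\ge \frac{(1-o(1))\delta}{2\log(1/\delta)}\quad(\delta\to 0).
\end{equation}
The order of magnitude of the second bound goes back to~\cite{BLMN}. Naor and Tao asked whether $\theta^*(2+\delta)$ tends to $0$ with $\delta$.

Tao proposed to measure size by Hausdorff dimension: how large a $D$-Euclidean subset must a compact metric space of dimension $\alpha$ contain? Mendel and Naor answered this for large $D$.

\begin{theorem}[{\cite[Thm.~1.4]{MN13}}]\label{thm:MN}
There are universal constants $C_0\ge 1\ge c_0>0$ such that the following holds for $\alpha\in(0,\infty)$ and $\e\in(0,1)$. Each compact $X$ with $\dim_H(X)\ge\alpha$ has a closed $(C_0/\e)$-ultrametric subset of dimension at least $(1-\e)\alpha$. Conversely, in some compact space of dimension $\alpha$, no subset of dimension at least $(1-\e)\alpha$ is $D$-Euclidean with $D<c_0/\e$.
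\end{theorem}

They also showed that below distortion $2$ no positive dimension can be guaranteed, and that distortion $2+\delta$ guarantees dimension of order $\alpha\delta/\log(1/\delta)$. They left open both the case $D=2$ and the correct dependence on $\delta$; see~\cite[Sec.~1.2]{MN13}. Our main result settles these two problems, and thus answers Tao's question up to universal constants at every distortion.

\begin{theorem}\label{thm:main}
There are universal constants $c,C\in(0,\infty)$ such that the following holds for every $\alpha\in(0,\infty)$ and $D\in[2,\infty)$. Each compact metric space $X$ with $\dim_H(X)\ge \alpha$ has a closed $D$-ultrametric subset $S$ with
$$\dim_H(S)\ge \frac{D-2}{D-2+C}\,\alpha.$$
Conversely, there is a compact metric space of Hausdorff dimension $\alpha$ all of whose $D$-Euclidean subsets $S$ satisfy
$$\dim_H(S)\le \frac{D-2}{D-2+c}\,\alpha.$$
\end{theorem}

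For $D$ bounded away from $2$ this follows from~\cite{MN13}. Both assertions are new as $D\to 2$.

As in~\cite{MN13}, the positive assertion comes from a structural result about measures. Below, $B(x,r)$ denotes a closed ball.

\begin{theorem}\label{thm:skeleton}
Let $\mu$ be a Borel probability measure on a compact metric space $(X,d)$.
\begin{enumerate}
\item[(i)] For $\e\in(0,1)$ there are a compact $(120/\e)$-ultrametric set $S\subseteq X$ and a Borel probability measure $\nu$ on $S$ such that for all $x\in X$ and $r\ge0$,
$$\nu(B(x,r))\le \mu(B(x,72r))^{1-\e}.$$
\item[(ii)] For $\delta\in(0,1]$ there are a compact $(2+\delta)$-ultrametric set $S\subseteq X$ and a Borel probability measure $\nu$ on $S$ such that for all $x\in X$ and $r\ge0$,
$$\nu(B(x,r))\le \mu(B(x,C_1\delta^{-4}r))^{c_1\delta}.$$
Here $c_1,C_1>0$ are universal constants.
\end{enumerate}
\end{theorem}

Part (i) is the ultrametric skeleton theorem of~\cite{MN-skel}, with a dilation factor that does not depend on $\e$. The factor in~\cite{MN13,MN-skel} was $e^{O(1/\e^2)}$, and Mendel~\cite{Men26} recently reduced it to $O(1/\e)$. It follows from (i) that $\sum_i\mu(B(x_i,72r_i))^{1-\e}\ge1$ for every countable cover of $S$ by balls $B(x_i,r_i)$. A two-point space shows that the factor cannot be less than $1$. This answers Question~1.6 of~\cite{MN13}, on the order of the optimal dilation, at the price of a larger constant in the $O(1/\e)$ distortion ($120$ in place of $9$).

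To deduce the first assertion of Theorem~\ref{thm:main}, fix $0<a<\alpha$. Frostman's lemma~\cite{How,Mattila} provides a probability measure with $\mu(B(x,r))=O(r^a)$. The mass distribution principle then gives $\dim_H(S)\ge(1-\e)a$ in (i), and $\dim_H(S)\ge c_1\delta a$ in (ii). For $D\ge 242$ use (i) with $\e=120/D$ and $a=(1-1/D)\alpha$. For $2<D<242$ use (ii) with $\delta=\min\{D-2,1\}$ and $a=\alpha/2$. For $D=2$ a single point suffices.

\subsection{The low distortion regime}

Part (ii) of Theorem~\ref{thm:skeleton} rests on the following finite statement, which removes the logarithm from~\eqref{eq:NT}.

\begin{theorem}\label{thm:finite}
Let $\delta\in(0,1]$, let $X$ be a finite metric space, and let $\mu:X\to(0,\infty)$. There is a $(2+\delta)$-ultrametric subset $S\subseteq X$ with
$$\sum_{x\in S}\mu(x)^{\delta/20000}\ge\Big(\sum_{x\in X}\mu(x)\Big)^{\delta/20000}.$$
\end{theorem}

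In the other direction, put
$$\psi_1(D)=\log_{3/2}(D/2),\qquad \psi_2(D)=1-\frac2D,\qquad \psi_3(D)=\log_4(D/2).$$

\begin{theorem}\label{thm:upper}
Fix $i\in\{1,2,3\}$. Call a metric space $D$-admissible if it is $D$-Euclidean (when $i=1$) or $D$-ultrametric (when $i=2,3$).
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $\Phi=\Phi(\eta)$ with the following property. For all large $n$ there is an $n$-point metric space, with nonzero distances in $[1,\Phi]$, whose $D$-admissible subsets have at most $n^{\psi_i(D)+\eta}$ points for every $D\ge2$.
\item[(b)] For every $\alpha\in(0,\infty)$ there is a compact metric space of Hausdorff dimension $\alpha$ whose $D$-admissible subsets have dimension at most $\psi_i(D)\alpha$ for every $D\ge2$.
\end{enumerate}
\end{theorem}

The second assertion of Theorem~\ref{thm:main} follows, with $c=c_0/9$. Indeed, for $D\le 9/4$ use $\psi_1(D)\le 2(D-2)$. For $D\ge9/4$, Theorem~\ref{thm:MN} bounds the dimension by $(1-c_0/D)\alpha$, and $c/(D-2+c)\le c_0/D$.

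For finite spaces we obtain
$$R(n,2)=n^{o(1)}\qquad\text{and}\qquad \frac{\delta}{20000}\le\theta^*(2+\delta)\le\frac{\delta}{4\log 2}\quad(0<\delta\le1).$$
This answers the question of Naor and Tao. They also asked for the value of the quantity $\limsup_{D\to\infty}D(1-\theta^*(D))$; by~\eqref{eq:NT} and Theorem~\ref{thm:upper} it lies in $[2,2e]$.

We do not determine the exact exponents, nor the exact order of $R(n,2)$. The natural guess $\theta^*(D)=1-2/D$ is false, because $\psi_3(D)<\psi_2(D)$ for $2<D<4$.

\begin{question}
What is $\theta^*(D)$? In particular, what are its leading constants as $D\to2$ and as $D\to\infty$?
\end{question}

\subsection{An overview of the proofs}

The proof of Theorem~\ref{thm:skeleton}(i) uses Mendel's device~\cite{Men26} of pairing each cluster with an envelope that carries its mass. The new ingredient is Lemma~\ref{lem:cluster}, a one-cluster variant of the random clustering of~\cite{CKR,MN07,NT}. It lets us weight points by the measures of balls in the ambient space, so that the contributions of different clusters can be added up.

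To get distortion $2+\delta$, one places inside a ball of radius $r$ many pieces at mutual distance $r/(1+\delta/2)$. In~\cite{NT} each piece is treated as a solid ball. Its radius must then be about $\delta r$ or less, and the $\log(1/\delta)$ scales in between are wasted. We exploit the fact that the pieces which are finally kept are very sparse. Sparsity is measured by an entropy in which the $k$th finer scale has weight $2^{-k}$; functionals of this type occur in dynamics, see~\cite{FH}. The induction is arranged so that a piece which fails to be sparse makes up for this by being larger than required.

The examples for Theorem~\ref{thm:upper} are multiscale relatives of the random $\{1,2\}$-valued metrics of~\cite{BLMN}. We start from a metric determined by agreement of coordinates, and remove short paths at random so that a constant fraction of the distances roughly double. The passage to compact spaces is the construction of~\cite[Sec.~10]{MN13}.

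\medskip\noindent{\bf Conventions.} Logarithms are natural unless a base is shown. A metric space is $D$-ultrametric if and only if every finite sequence of its points satisfies
\begin{equation}\label{eq:chain}
d(x_0,x_m)\le D\max_{1\le i\le m}d(x_{i-1},x_i).
\end{equation}
For sufficiency, note that the infimum of the longest step, over all sequences from $x$ to $y$, is an ultrametric between $d/D$ and $d$. By~\eqref{eq:chain}, a union $T$ of $D$-ultrametric sets at mutual distance at least $\diam(T)/D$ is $D$-ultrametric.

We will also use a standard construction. Consider a finitely branching tree of nested nonempty compact sets, disjoint on each level, with diameters tending to $0$. Then any additive assignment of masses defines a Borel measure on the limit set.

\section{Bounded dilation: proof of Theorem~\ref{thm:skeleton}(i)}

Normalize $\diam(X)\le1$. The construction takes place in the support of $\mu$. There, for each $r>0$, the Borel function $y\mapsto\mu(B(y,r))$ is bounded away from $0$. Put
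$$R_n=12^{-n},\qquad w_n(y)=\mu(B(y,R_{n-1}))^{-\e}\qquad(n\ge0).$$

\begin{lemma}\label{lem:cluster}
Let $n\ge0$ and let $A$ be a Borel subset of the support of $\mu$ with $\mu(A)>0$. There are Borel sets $C\subseteq E\subseteq A$ such that $\diam(E)\le5R_n$, every point of $A$ within distance $\e R_n/2$ of a point of $C$ lies in $E$, and
$$\int_Cw_{n+1}\,d\mu\ge\int_Ew_n\,d\mu>0.$$
\end{lemma}

\begin{proof}
Write $R=R_n$ and $s=\e R/2$. For $(z,\rho,u)\in X\times[R,2R]\times(0,\infty)$ set
\begin{align*}
C&=\{y\in A\cap B(z,\rho):\ u\,\mu(B(y,\rho+2s))\le1\},\\
E&=\{y\in A\cap B(z,\rho+s):\ u\,\mu(B(y,\rho+s))\le1\}.
\end{align*}
The geometric assertions hold for every triple, since $d(y,y')\le s$ implies $B(y,\rho+s)\subseteq B(y',\rho+2s)$.

Equip the triples with the measure $d\mu(z)\,R^{-1}d\rho\,du$. Fix $y\in A$ and put $f(\rho)=\log\mu(B(y,\rho))$. The triples with $y\in E$ have measure $1$. By Jensen's inequality and the monotonicity of $f$, those with $y\in C$ have measure
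$$\frac1R\int_R^{2R}e^{f(\rho)-f(\rho+2s)}\,d\rho\ge \exp\Big(-\frac{2s}{R}\big(f(3R)-f(R)\big)\Big)\ge\frac{w_n(y)}{w_{n+1}(y)}.$$
Hence the integral of $\int_Cw_{n+1}\,d\mu$ over all triples is at least that of $\int_Ew_n\,d\mu$, and the latter is positive and finite. Since $C\subseteq E$, some triple with $\mu(E)>0$ is as required.
\end{proof}

We build a tree whose vertices $v$ carry sets $C_v$ of positive measure. The root, at level $0$, carries the support of $\mu$. Given $u$ at level $n$, apply Lemma~\ref{lem:cluster} to $A=C_u$, record the pair $(C_v,E_v)$ as a child $v$ of $u$, remove $E_v$ from $A$, and repeat as long as $\mu(A)>0$. The sets $C_v$ so obtained are $\e R_n/2$ apart, so by compactness the process stops. The sets $E_v$ partition $C_u$ up to a null set.

Give the root mass $\sigma=1=\int w_0\,d\mu$, and divide $\sigma(u)$ among the children of $u$ in proportion to $\int_{E_v}w_n\,d\mu$. By induction, each $v$ at level $n+1$ satisfies
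\begin{equation}\label{eq:flow}
\sigma(v)\le\int_{E_v}w_n\,d\mu\le\int_{C_v}w_{n+1}\,d\mu.
\end{equation}
Let $S$ be the limit set of the closures $\overline{C_v}$, and let $\nu$ be the measure defined by $\sigma$. If the last common vertex of two points of $S$ is at level $n$, their distance lies in $[\e R_n/2,60R_n]$. So $S$ is $(120/\e)$-ultrametric.

Let $x\in X$ and $R_{n+1}<r\le R_n$ with $n\ge0$. Let $U$ be the union of the disjoint sets $E_v$, over those $v$ at level $n+1$ for which $\overline{C_v}$ meets $B(x,r)$. Then $U\subseteq B(x,6R_n)$, so $U\subseteq B(y,R_{n-1})$ for every $y\in U$. By~\eqref{eq:flow},
$$\nu(B(x,r))\le\int_Uw_n\,d\mu\le\mu(U)^{1-\e}\le\mu(B(x,72r))^{1-\e}.$$
The case $r>1$ is trivial, and the case $r=0$ follows by letting $r\downarrow0$.\qed

\section{Reduction to finite metric spaces: proof of Theorem~\ref{thm:skeleton}(ii)}

In this section we assume Theorem~\ref{thm:finite}. The scheme, in which gaps are created between scales and a finite theorem is applied between consecutive gaps, is that of~\cite{MN13}.

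Part (i) with $\e=1/2$ gives a compact set $Y$, an ultrametric $\varrho$ on $Y$ with $d\le\varrho\le240d$, and a probability measure $\mu_1$ on $Y$ with $\mu_1(B(x,r))\le\mu(B(x,72r))^{1/2}$. We may assume that $\mu_1$ has full support in $Y$ and, after rescaling, that $\varrho\le1$. Put $M=10^4/\delta$ and $\eta=240/M$. The closed $\varrho$-balls of radius $M^{-i}$, which we call cells of level $i$, form a finitely branching tree with root $Y$. Cells of level $i$ have diameter at most $M^{-i}$ and are at mutual distance at least $M^{-i}/240$.

\medskip\noindent\emph{Creating gaps.} For a cell $Q$ of even level, consider two random ways of pruning its grandchildren. In the first we select one child of $Q$ and keep all of its children. In the second we keep all children of $Q$ and select one child of each. Selections are made with probability proportional to $\mu_1$.

A grandchild $Q''$ is kept with respective probabilities $p_1,p_2$, where $p_1p_2=\mu_1(Q'')/\mu_1(Q)$. Thus $\frac12(p_1+p_2)\mu_1(Q'')^{1/2}\ge\mu_1(Q'')/\mu_1(Q)^{1/2}$. So some outcome of one of the two procedures satisfies
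$$\sum_{Q''\text{ kept}}\mu_1(Q'')^{1/2}\ge\mu_1(Q)^{1/2}.$$
Prune in this way from the root down, and let $Y'$ be the limit set. Dividing mass among kept grandchildren in proportion to $\mu_1^{1/2}$ gives a probability measure $\mu_2$ on $Y'$ with $\mu_2(Q)\le\mu_1(Q)^{1/2}$ for every cell of even level.

Call the root and the selected cells \emph{marked}. For each $j\ge0$, every remaining branch has a marked cell at level $2j+1$ or $2j+2$. A marked cell $Q$ other than the root is the only kept child of its parent. Therefore
\begin{equation}\label{eq:gap}
\diam(Q)\le\eta\, d(x,y)\qquad\text{for } x\in Y'\cap Q,\ y\in Y'\setminus Q.
\end{equation}

\medskip\noindent\emph{Applying the finite theorem.} The \emph{successors} of a marked cell $Q$ are the first marked cells below it; they partition $Q\cap Y'$. Choose a representative in $Y'$ from each successor $Q'$, give it weight $\mu_2(Q')$, and apply Theorem~\ref{thm:finite} with $\delta/2$ in place of $\delta$. With $\theta=\delta/40000$, this retains a family of successors whose representatives are $(2+\delta/2)$-ultrametric, and for which $\sum\mu_2(Q')^\theta\ge\mu_2(Q)^\theta$. Do this from the root down, and let $S$ be the limit set. Dividing mass in proportion to $\mu_2^\theta$ gives a probability measure $\nu$ on $S$ with $\nu(Q)\le\mu_2(Q)^\theta$ for all marked $Q$.

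To check~\eqref{eq:chain}, take a nonconstant sequence $x_0,\ldots,x_m$ in $S$, and let $Q$ be the deepest marked cell containing all of it. If $x_0$ and $x_m$ lie in the same successor of $Q$, then some step leaves that successor, and by~\eqref{eq:gap} it has length at least $d(x_0,x_m)$. Otherwise, replace each point by the representative of its successor. By~\eqref{eq:gap}, this changes distances between different successors by a factor in $[1-2\eta,1+2\eta]$. So~\eqref{eq:chain} holds with
$$D=\Big(2+\frac\delta2\Big)\frac{1+2\eta}{1-2\eta}\le2+\delta.$$

Finally, let $r>0$ and $y\in B(x,r)\cap S$. Let $i\ge0$ be maximal with $M^{-i}\ge480r$, taking $i=0$ if there is no such integer. The level $i$ cell of $y$ contains $B(x,r)\cap S$. It lies in a marked cell of level at least $i-2$, which in turn lies in a cell $Q$ of even level at least $i-3$. As $Q\subseteq B(x,481M^4r)$,
$$\nu(B(x,r))\le\mu_2(Q)^\theta\le\mu_1(Q)^{\theta/2}\le\mu\big(B(x,72\cdot481M^4r)\big)^{\theta/4}.$$
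The case $r=0$ follows by letting $r\downarrow 0$.\qed

\section{Packing sparse subsets: proof of Theorem~\ref{thm:finite}}

Weights are identified with measures. We first pass to a subset with a well-separated hierarchy, by the random clustering of~\cite{CKR,NT}.

\begin{lemma}\label{lem:lacunary}
After rescaling the metric, there are $Y\subseteq X$ with $\sum_{y\in Y}\mu(y)^{1/2}\ge\mu(X)^{1/2}$ and partitions $\{\P_n\}_{n\in\Z}$ of $Y$ with the following property. The cells of $\P_n$ have diameter at most $25^{-n}$, and distinct cells of $\P_n$ are at distance greater than $2\cdot25^{-n}$.
\end{lemma}

\begin{proof}
Independently for each $i\in\Z$, order $X$ at random by exponential clocks with rates $\mu$. Say that $x$ survives at $i$ if the first point of $B(x,5^{1-i})$ lies in $B(x,5^{-i})$, and call that point the center of $x$. Survival has probability $\mu(B(x,5^{-i}))/\mu(B(x,5^{1-i}))$. Two survivors with the same center are within distance $2\cdot5^{-i}$. If their centers differ, the earlier center is farther than $5^{1-i}$ from the other survivor, so the survivors are more than $4\cdot5^{-i}$ apart.

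Let $Y_0$ consist of the points surviving at all even $i$, and $Y_1$ of those surviving at all odd $i$. Each has the required partitions after rescaling. Since $\Pr[x\in Y_0]\Pr[x\in Y_1]=\mu(x)/\mu(X)$, the average of these two probabilities is at least $(\mu(x)/\mu(X))^{1/2}$. Multiply by $\mu(x)^{1/2}$ and sum over $x$.
\end{proof}

Fix such a set $Y$. The partitions are automatically nested. They are trivial for very negative $n$, and consist of singletons for large $n$. Let $\P_n(y)$ denote the cell containing $y$. For a probability measure $\sigma$ on $Y$ put
$$G_n(\sigma,y)=\prod_{k=1}^\infty\sigma\big(\P_{n+k}(y)\big)^{2^{-k}}\in[0,1].$$
A set on which $G_n(\sigma,\cdot)$ is large is sparse at the scales just below $25^{-n}$. Set $\theta=\delta/10^4$ and $w=\mu^{1/2}$.

\begin{lemma}\label{lem:induction}
Let $A\ne\emptyset$ be contained in a cell of $\P_n$. There are a $(2+\delta)$-ultrametric set $T\subseteq A$ and a probability measure $\sigma$ on $A$ such that
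\begin{equation}\label{eq:goal}
\sum_{y\in T}w(y)^\theta G_n(\sigma,y)^{1/2}\ge w(A)^\theta.
\end{equation}
\end{lemma}

Taking $A=Y$ gives $\sum_{y\in T}\mu(y)^{\theta/2}\ge\mu(X)^{\theta/2}$, which is Theorem~\ref{thm:finite}. The main step towards Lemma~\ref{lem:induction} is the next lemma, whose proof is postponed to Section~\ref{sec:entropy}.

\begin{lemma}\label{lem:ball}
Let $A_1,\ldots,A_N$ be nonempty subsets of distinct cells of $\P_{n+1}$, all inside one cell of $\P_n$. Let $\pi$ be a probability measure with full support on $F=\bigcup_iA_i$ such that $\pi(A_i)=1/N$ for all $i$. Then there are $s>0$, $h\ge\log N$, sets $B_0\subseteq B\subseteq F$ with $\diam(B)\le(2+\delta)s$, and a probability measure $\nu$ on $B$ with $\nu(B_0)\ge3/4$, such that the following hold.
\begin{enumerate}
\item[(a)] If $U\subseteq B$ and $\nu(U)\ge1/2$, then $\pi(U)\ge e^{-2h}/4$.
\item[(b)] If $\tau$ is a probability measure on $B_0$, and $G_n(\tau,y)\ge1/W$ for all $y$ in a set $T\subseteq B_0$, then
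$$\nu(\{x\in B:\ d(x,T)\le s\})\le4We^{-\delta h/75}.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:induction}]
We use downward induction on $n$; singletons are trivial. If $\tau$ is supported in the cell of $\P_{n+1}$ containing $y$, then $G_n(\tau,y)=G_{n+1}(\tau,y)^{1/2}$. So for each nonempty subset $V$ of a cell of $\P_{n+1}$, the inductive hypothesis gives a $(2+\delta)$-ultrametric $T\subseteq V$ and a probability measure $\tau$ on $V$ with
\begin{equation}\label{eq:hyp}
\sum_{y\in T}w(y)^\theta G_n(\tau,y)\ge w(V)^\theta.
\end{equation}

We will combine such sets as follows. Suppose that the sets $T_j$ are disjoint and that $\sum_{y\in T_j}w(y)^\theta G_n(\tau_j,y)^{1/2}\ge b_j>0$. Let $\sigma=\sum_j\zeta_j\tau_j$, where $\zeta_j=b_j^2/\sum_lb_l^2$. Since $G_n(\sigma,y)\ge\zeta_jG_n(\tau_j,y)$, we have
\begin{equation}\label{eq:glue}
\sum_{y\in\bigcup_jT_j}w(y)^\theta G_n(\sigma,y)^{1/2}\ge\Big(\sum_jb_j^2\Big)^{1/2}.
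\end{equation}

Let $A_1,A_2,\ldots$ be the nonempty intersections of $A$ with cells of $\P_{n+1}$, ordered so that $a_i=w(A_i)/w(A)$ is nonincreasing. If there is only one of them,~\eqref{eq:hyp} implies~\eqref{eq:goal}. Otherwise there are two cases.

\medskip\noindent\emph{Case 1: $a_1^{2\theta}+a_2^{2\theta}\ge1$.} Apply~\eqref{eq:hyp} to $A_1$ and $A_2$. Then~\eqref{eq:glue} with $b_i=w(A_i)^\theta$ gives~\eqref{eq:goal}. By Lemma~\ref{lem:lacunary}, $\diam(A_1\cup A_2)\le2d(A_1,A_2)$, so $T_1\cup T_2$ is $(2+\delta)$-ultrametric.

\medskip\noindent\emph{Case 2: $a_1^{2\theta}+a_2^{2\theta}<1$.} Choose $N\ge2$ maximizing $N^2a_N$. As $\sum_{i\ge2}i^{-2}<1$,
$$a_N^{2\theta}\le a_2^{2\theta}<1-a_1^{2\theta}\le1-a_1=\sum_{i\ge2}a_i\le N^2a_N.$$
Hence $a_N\ge N^{-3}$. Also $a_N^{2\theta}<1/2$, so $N^{6\theta}>2$, and in particular $N\ge4$. Apply Lemma~\ref{lem:ball} to $A_1,\ldots,A_N$, with $\pi$ proportional to $w$ on each $A_i$. By (a), every $U\subseteq B$ with $\nu(U)\ge1/2$ satisfies, for some $i\le N$,
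\begin{equation}\label{eq:mass}
w(U\cap A_i)\ge\tfrac14e^{-2h}w(A_i)\ge m,\qquad\text{where } m=e^{-6h}w(A).
\end{equation}

Start with $U_1=B_0$. As long as $\nu(U_j)\ge1/2$, apply~\eqref{eq:hyp} to a set $V=U_j\cap A_i$ satisfying~\eqref{eq:mass}, obtaining a set $T$ and a measure $\tau_j$. For some integer $l\ge0$, the set
$$T_j=\{y\in T:\ 16^{-l-1}<G_n(\tau_j,y)\le16^{-l}\}$$
contributes at least $2^{-l-1}m^\theta$ to the sum in~\eqref{eq:hyp}. Put $W_j=16^{l+1}$. Then $G_n(\tau_j,\cdot)\ge1/W_j$ on $T_j$, and
$$\sum_{y\in T_j}w(y)^\theta G_n(\tau_j,y)^{1/2}\ge4^l2^{-l-1}m^\theta=\tfrac14W_j^{1/4}m^\theta.$$
Let $U_{j+1}=\{x\in U_j:\ d(x,T_j)>s\}$.

When this process stops, more than $1/4$ of the measure $\nu$ has been removed. So (b) gives $\sum_jW_j\ge e^{\delta h/75}/16$. The sets $T_j$ lie in $B$ and are more than $s$ apart, so their union is $(2+\delta)$-ultrametric. By~\eqref{eq:glue}, the left side of~\eqref{eq:goal} for this union can be made at least
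$$\frac{m^\theta}{4}\Big(\sum_jW_j^{1/2}\Big)^{1/2}\ge\frac{m^\theta}{4}\Big(\sum_jW_j\Big)^{1/4}\ge\frac18e^{\delta h/300-6\theta h}\,w(A)^\theta.$$
This is at least $w(A)^\theta$, because $8<N^{18\theta}\le e^{18\theta h}$ and $24\theta\le\delta/300$.
\end{proof}

\section{A weighted entropy argument: proof of Lemma~\ref{lem:ball}}\label{sec:entropy}

By rescaling we may take $n=0$. Write $G=G_0$, $t=1/25$, $H=\log N$ and $\kappa=1+\delta/2$. Balls are taken in $F$, and sums over cells omit vanishing terms. For a probability measure $\sigma$ on $F$ put
$$K_k(\sigma)=\sum_{Q\in\P_k}\sigma(Q)\log\frac{\sigma(Q)}{\pi(Q)},\qquad \mathcal E(\sigma)=\sum_{k=1}^\infty2^{-k}K_k(\sigma).$$
The sequence $K_k(\sigma)$ is nonnegative and nondecreasing. It is eventually equal to the relative entropy $K_\infty(\sigma)$ of $\sigma$ with respect to $\pi$. Also, $K_1(\sigma)\le H$.

For nonempty $V\subseteq F$, let $\sigma_V$ minimize $\mathcal E$ among probability measures on $V$. It charges every point of $V$, since $\mathcal E$ contains each term $\sigma(y)\log\sigma(y)$ with a positive coefficient. The partial derivative of $\mathcal E$ with respect to $\sigma(y)$ is $1+\log(G(\sigma,y)/G(\pi,y))$. At $\sigma_V$ this is constant on $V$, and averaging with respect to $\sigma_V$ identifies the constant:
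\begin{equation}\label{eq:equil}
\forall y\in V,\qquad G(\sigma_V,y)=e^{\mathcal E(\sigma_V)}G(\pi,y).
\end{equation}

\medskip\noindent\emph{Choice of the ball.} Define the nonincreasing function
$$I(r)=\min_{x\in F}\mathcal E\big(\sigma_{B(x,r)}\big).$$
It vanishes for $r\ge1$. For $r\in[t,2t]$ the balls of radius $r$ are exactly the sets $A_i$, and so $I(r)=H$. Put
$$g(r)=I(r/\kappa)-I(r),\qquad J(r)=\sum_{k=1}^\infty2^k\big(I(r)-I(r+t^k)\big).$$
Then
$$\int_{2t}^2g=\kappa\int_{2t/\kappa}^{2t}I+(\kappa-1)\int_{2t}^1I\ge\delta tH,\qquad\int_{2t}^2(H+J)\le2H+H\sum_{k=1}^\infty(2t)^k\le3H.$$
Hence some $r\in[2t,2]$ satisfies $g(r)\ge\delta h/75$, where $h=H+J(r)$. Fix this $r$. Let $s=r/\kappa$, let $B=B(x_0,r)$ attain the minimum defining $I(r)$, and let $\nu=\sigma_B$. Note that $\diam(B)\le2r=(2+\delta)s$.

\medskip\noindent\emph{Proof of (a).} The measure $\nu_k=\sum_{Q\in\P_k}\nu(Q)\pi(\,\cdot\mid Q)$ is supported in $B(x_0,r+t^k)$. It satisfies $K_j(\nu_k)=K_{\min\{j,k\}}(\nu)$ for all $j$. Thus
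$$I(r+t^k)\le\mathcal E(\nu_k)\le I(r)-2^{-k}\big(K_{k+1}(\nu)-K_k(\nu)\big).$$
Multiplying by $2^k$ and summing gives $K_\infty(\nu)\le K_1(\nu)+J(r)\le h$. On the other hand, coarsening to the partition $\{U,F\setminus U\}$ gives
$$K_\infty(\nu)\ge\nu(U)\log\frac1{\pi(U)}-\log2.$$
This proves (a).

\medskip\noindent\emph{Proof of (b).} For $x\in B$ write $\sigma_x=\sigma_{B\cap B(x,s)}$. Since $\mathcal E(\sigma_x)\ge I(s)$, two applications of~\eqref{eq:equil} show that
\begin{equation}\label{eq:gain}
G(\sigma_x,y)\ge e^{g(r)}G(\nu,y)\qquad\text{whenever } x,y\in B\text{ and } d(x,y)\le s.
\end{equation}
Let $\bar\sigma=\sum_x\nu(x)\sigma_x$, and for $y\in B$ set
$$\phi(y)=\sum_{k=1}^\infty2^{-k}\frac{\bar\sigma(\P_k(y))}{\nu(\P_k(y))}.$$
As $\int\phi\,d\nu=1$, the set $B_0=\{y\in B:\ \phi(y)\le4\}$ has $\nu(B_0)\ge3/4$.

Let $\tau,T,W$ be as in (b). Suppose that $x\in B$ is within distance $s$ of some $y\in T$. By~\eqref{eq:gain} and the weighted AM--GM inequality,
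$$\frac{e^{g(r)}}{W}\le\frac{G(\sigma_x,y)G(\tau,y)}{G(\nu,y)}\le\sum_{k=1}^\infty2^{-k}\sum_{Q\in\P_k}\frac{\sigma_x(Q)\tau(Q)}{\nu(Q)}.$$
The right side does not involve $y$. Its integral over $x\in B$ with respect to $\nu$ is $\int\phi\,d\tau\le4$. Markov's inequality now gives (b).\qed

\section{Impossibility results}

We now prove Theorem~\ref{thm:upper}. A \emph{sunflower} is a set of vectors any two of which agree on exactly the same set of coordinates. By the Erd\H{o}s--Rado lemma~\cite{ER}, any set of more than $k!h^k$ vectors of length $k$ contains a sunflower of size $h$.

In proving (a) it suffices to treat a sequence of values of $n$ with bounded consecutive ratios. The remaining values follow by passing to subsets and slightly increasing $\eta$.

\subsection{Trees of metric spaces}

Here we deduce (b) from (a), following~\cite[Sec.~10.1]{MN13}. Write $\psi=\psi_i$. Let $(X_j,d_j)$ be given by (a) with $\eta=1/j$. Put $\Phi_j=\Phi(1/j)$, and take $n_j=|X_j|\ge2$ so large that $\Phi_{j+1}\le n_j^{1/(\alpha j)}$. Let $r_0=1$ and $r_j=(n_1\cdots n_j)^{-1/\alpha}$. On $Y=\prod_jX_j$ define
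$$d(x,y)=r_{j-1}d_j(x_j,y_j),\qquad\text{where } j=\min\{l:\ x_l\ne y_l\}.$$
Cylinders of depth $j$ are at mutual distance at least $r_{j-1}$. Their diameter is at most $\Phi_{j+1}r_j\le\min\{r_{j-1},r_j^{1-1/j}\}$. Hence $d$ is a metric, and $Y$ is compact.

A set with diameter in $[r_j,r_{j-1})$ lies in one cylinder of depth $j$, whose uniform product measure is $r_j^\alpha$. So $\dim_H(Y)\ge\alpha$. Covering $Y$ by cylinders gives $\dim_H(Y)\le\alpha$.

Let $S\subseteq Y$ be $D$-admissible. Inside a cylinder of depth $j-1$, choose one point of $S$ from each cylinder of depth $j$ that meets $S$. This gives a dilated copy of a subset of $X_j$, so there are at most $n_j^{\psi(D)+1/j}$ such cylinders. Thus $S$ is covered by $r_j^{-\alpha\psi(D)-o(1)}$ sets of diameter at most $r_j^{1-1/j}$, and $\dim_H(S)\le\alpha\psi(D)$.\qed

\subsection{Random labels and Euclidean subsets}

Here we prove (a) for $i=1$. Fix an integer $K\ge2$, and put $t_a=(3/2)^{1-a/K}$ for $0\le a\le K$. Let $L$ be a large integer, $q=L^K$ and $n=q^K$. Asymptotic notation refers to $L\to\infty$.

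\medskip\noindent\emph{A small family of graphs.} We use Hilbert space only through a counting bound, in the spirit of~\cite{Mat96}. By the Johnson--Lindenstrauss lemma~\cite{JL} and rounding to a net, there is a fixed finite Euclidean set $Z$, with $|Z|\le n^{O_K(1)}$, that has the following property. Any set of at most $n$ points of diameter at most $3$ in Hilbert space maps into $Z$ with all distances changed by at most $1/(20K)$.

Let $\mathfrak F$ be the family of graphs obtained by choosing $V\subseteq[n]$, a map $\varphi:V\to Z$ and $a\in\{0,\ldots,K\}$, and joining distinct $x,y\in V$ when $\|\varphi(x)-\varphi(y)\|\le t_a+1/(10K)$. This family is closed under taking induced subgraphs. For each $N\ge1$ it has at most $n^{bN}$ members with $N$ vertices, where the integer $b\ge1$ depends only on $K$. Put
$$k=K+8K^3b,\qquad p=2^{-2^{k+1}},\qquad h=\lceil\log^2n\rceil,\qquad m=k!h^k+1=L^{o(1)}.$$

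\medskip\noindent\emph{The metric.} Give each $x\in[n]$ independent uniform labels $x_1,\ldots,x_k\in[q]$. Write $x_I$ for the labels indexed by $I\subseteq[k]$, and let $A(x,y)=\{l:\ x_l=y_l\}$. A \emph{class of depth $a$} is a set of the form $\{x:\ x_I=z\}$ with $|I|=a$. Take also independent fair bits $\xi(I,z,y)$, for $I\subseteq[k]$, $z\in[q]^I$ and $y\in[n]$.

Link distinct points $x,y$, by a link of length $t_{\min\{|A(x,y)|,K\}}$, if
$$\xi(I,x_I,y)=\xi(I,y_I,x)=1\qquad\text{for every } I\not\subseteq A(x,y).$$
Let $d$ be the shortest path metric, truncated at $3$. Its nonzero values lie in $[1,3]$.

Call a pair $x,y$ with $|A(x,y)|=a<K$ \emph{blocked} if $\xi(I,x_I,y)=\xi(I,y_I,x)=0$ whenever $|I|>a$. A blocked pair satisfies
\begin{equation}\label{eq:blocked}
d(x,y)\ge2t_a.
\end{equation}
Indeed, $x$ and $y$ are not linked, and a path with at least three links has length at least $3\ge2t_a$. Consider a path $x,u,y$. If $I=A(x,u)$ had more than $a$ elements, then $u_I=x_I\ne y_I$, and the bit $\xi(I,x_I,y)=0$ would forbid the link from $u$ to $y$. So $|A(x,u)|\le a$, and symmetrically $|A(u,y)|\le a$. Both links therefore have length at least $t_a$.

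\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item The label vectors are distinct, and each class of depth $K$ has fewer than $q$ points.
\item Among any $m$ points in a class of depth $a\le K$, two are at distance at most $t_a$.
\item Suppose that $\Gamma\in\mathfrak F$ has $N$ vertices and at least $N^2/\sqrt L$ edges. Suppose also that its vertices lie in one class of depth $a<K$, and that each class of depth $a+1$ contains fewer than $N/L$ of them. Then some edge $xy$ of $\Gamma$ has $d(x,y)\ge2t_a$.
\item Suppose that $1\le j\le K$, and that $\Gamma\in\mathfrak F$ has $N\ge Lq^j/2$ vertices and maximum degree at most $8N/\sqrt L$. Call a $j$-element set $J\subseteq[k]$ \emph{aligned} if there is a set $U$ of at most $mq^j$ vertices such that every vertex $x\notin U$ has a neighbor $u\in U$ with $x_J=u_J$. Then there do not exist $8K^2b$ pairwise disjoint aligned sets.
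\end{enumerate}
\end{lemma}

\begin{proof}
(1) The failure probability is at most $n^2q^{-k}+2^kq^K/q!=o(1)$.

(2) Condition on labels satisfying (1). In a sunflower of size $h$, different pairs use disjoint sets of bits, and each pair is linked with probability at least $p$. Since $n^h\exp(-p\binom h2)=o(1)$, with high probability every such sunflower contains a linked pair. Now apply the Erd\H{o}s--Rado lemma.

(3) Condition on the labels, and fix $\Gamma$ and $a$. At most $kN^2/L$ pairs of vertices agree in more than $a$ coordinates. So at least $N^2/(2\sqrt L)$ edges agree in exactly $a$ coordinates. Whether such an edge is blocked depends on at most $2^{k+1}$ bits. Each of these bits has $|I|>a$, so it is relevant to fewer than $N/L$ edges. We can therefore greedily select $N\sqrt L/2^{k+2}$ edges that depend on disjoint sets of bits. The probability that none of them is blocked is at most $\exp(-pN\sqrt L/2^{k+2})$. Since $\log n=o(\sqrt L)$, a union bound over $a$ and $\mathfrak F$, together with~\eqref{eq:blocked}, proves (3).

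(4) Fix $\Gamma$, $J$ and $U$, and condition on the labels of $U$. The vertices $x\notin U$ satisfy the stated condition independently, each with probability at most $\deg_U(x)/q^j$, where $\deg_U(x)$ counts the neighbors of $x$ in $U$. There are at least $N/2$ such vertices, and $\sum_x\deg_U(x)\le8mq^jN/\sqrt L$. By the AM--GM inequality, they all satisfy it with probability at most $(16m/\sqrt L)^{N/2}\le L^{-N/6}$. Summing over $U$, the set $J$ is aligned with probability at most $2^NL^{-N/6}\le L^{-N/7}$. These events are independent for disjoint sets $J$. Hence the failure probability is at most
$$O_K(1)\sum_{N\ge1}n^{bN}L^{-8K^2bN/7}=O_K(1)\sum_{N\ge1}L^{-K^2bN/7}=o(1).\qedhere$$
\end{proof}

Fix an outcome satisfying Lemma~\ref{lem:typical}. Let $1\le j\le K$ and $D_j=2(3/2)^{(j-1/2)/K}$. We claim that for $0\le a\le K-j+1$, no class of depth $a$ contains a $D_j$-Euclidean set of size
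$$s_a=q^jL^{K-j+1-a}.$$
We argue by downward induction on $a$. A class of depth $K-j+1$ is a union of $q^{j-1}$ classes of depth $K$, so the first case follows from (1).

Let $a\le K-j$, and suppose that $S\subseteq\{x:\ x_I=z\}$ is $D_j$-Euclidean, where $|I|=a$ and $|S|=N=s_a$. By induction, each class of depth $a+1$ contains fewer than $s_{a+1}=N/L$ points of $S$. Choose an embedding with $d(x,y)/D_j\le\|f(x)-f(y)\|\le d(x,y)$. Since
$$\frac{2t_a}{D_j}=(3/2)^{1/(2K)}t_{a+j}\ge t_{a+j}+\frac1{5K},$$
some $\Gamma\in\mathfrak F$ with vertex set $S$ contains every pair with $d\le t_{a+j}$ and no pair with $d\ge2t_a$. By (3), $\Gamma$ has fewer than $N^2/\sqrt L$ edges. The vertices of degree at most $4N/\sqrt L$ therefore induce a graph $\Gamma'$ with at least $N/2$ vertices, and $\Gamma'$ satisfies the hypotheses of (4).

Let $J$ be any $j$-element set disjoint from $I$. Split the vertices of $\Gamma'$ into at most $q^j$ parts according to $x_J$, and choose a maximal independent set in each part. Each part lies in a class of depth $a+j$, so by (2) each independent set has fewer than $m$ points. Their union witnesses that $J$ is aligned. As $k-a\ge8K^3b$, this contradicts (4), and the claim follows.

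Thus every $D_j$-Euclidean subset has fewer than $s_0\le n^{(j+1)/K}$ points. Given $D\ge2$, take $j=\lceil K\psi_1(D)+1/2\rceil$. If $j\le K$, then $D\le D_j$, and $D$-Euclidean subsets have at most $n^{\psi_1(D)+3/K}$ points. If $j>K$ this bound is trivial. Taking $K$ large proves (a) for $i=1$.\qed

\subsection{Cliques of random graphs and ultrametric subsets}

Here we prove (a) for $i=2,3$. Fix an integer $m\ge2$. For $1\le r\le m$, put $t_r=r$ if $i=2$, and $t_r=4^{r/m}$ if $i=3$. In both cases $t_r$ is increasing, and $t_{r+r'}\le t_r+t_{r'}$ when $r+r'\le m$. (For $i=3$, this holds because $4^{-u}+4^{-v}\ge1$ when $u+v\le1$.) Consequently, if $r_1+\cdots+r_l\ge r$, then $t_{r_1}+\cdots+t_{r_l}\ge t_r$.

Let $q$ be large and $h=\lceil\log^2q\rceil$. Declare each pair $(j,a),(l,b)\in[m]\times[q]$ with $j\ne l$ to be \emph{compatible}, independently with probability $1/2$. Set
$$Y=\{x\in[q]^m:\ (j,x_j)\text{ and }(l,x_l)\text{ are compatible for all }j\ne l\}.$$
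Suppose that distinct $x,y\in Y$ differ exactly on the set of coordinates $J$. Call them \emph{linked} if $(j,x_j)$ and $(l,y_l)$ are compatible for all distinct $j,l\in J$. In that case the same holds for all distinct $j,l\in[m]$. Call them \emph{opposed} if these pairs are incompatible for all distinct $j,l\in J$. Give each link length $t_{|J|}$, and let $d$ be the shortest path metric truncated at $2t_m$. Its nonzero values lie in $[1,\max\{2m,8\}]$.

An opposed pair with $|J|=r\ge2$ satisfies
\begin{equation}\label{eq:opposed}
d(x,y)\ge2t_{r-1}.
\end{equation}
To see this, take a path from $x$ to $y$. Let $v$ be its first vertex with $v_l=y_l$ for some $l\in J$, and let $u$ be the preceding vertex. Then $u$ differs from $y$ on all of $J$. Since $u$ is linked to $v$, it also differs from $x$ on all of $J\setminus\{l\}$. So the two parts into which $u$ divides the path have lengths at least $t_{r-1}$ and $t_r$.

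Put $c_m=2^{-\binom m2-1}$. As $|Y|\le q^m$ and $\mathbb E|Y|=2c_mq^m$, we have $|Y|\ge c_mq^m$ with probability at least $c_m$. In a sunflower in $[q]^m$, the compatibility conditions that define being linked or opposed involve disjoint random choices for different pairs. Since $q^{mh}\exp(-2^{-m^2}\binom h2)\to0$, we can fix an outcome in which $|Y|\ge c_mq^m$, and every sunflower of size $h$ in $Y$ contains both a linked pair and an opposed pair.

Let $S\subseteq Y$ be $D$-ultrametric. We construct sets $S=S_m\supseteq\cdots\supseteq S_1$ and sets of coordinates $[m]=A_m\supset\cdots\supset A_1$ with $|A_r|=r$. Given $S_r$ and $A_r$ with $r\ge2$, join two points of $S_r$ if they agree outside $A_r$ and are at distance less than $2t_{r-1}/D$. By~\eqref{eq:chain}, each connected component has diameter less than $2t_{r-1}$. By~\eqref{eq:opposed}, a maximal family in a component whose members pairwise differ on all of $A_r$ has fewer than $h$ members. So the component is covered by at most $mh$ hyperplanes $\{x:\ x_j=a\}$ with $j\in A_r$.

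In each component keep only the points of the most populous such hyperplane. Then keep only the components for which its direction $j$ takes one fixed value, chosen to retain the most points. This defines $S_{r-1}$, with $|S_{r-1}|\ge|S_r|/(m^2h)$. Set $A_{r-1}=A_r\setminus\{j\}$.

Relabel the coordinates so that $A_r=[r]$ for all $r$. By construction, if $x,y\in S_1$ and the last coordinate in which they differ is $r\ge2$, then $d(x,y)\ge2t_{r-1}/D$. We finish by erasing coordinates, as in the Singleton bound for codes. Suppose that $E\subseteq\{2,\ldots,m\}$ satisfies
\begin{equation}\label{eq:erase}
\forall r\in E,\qquad t_{|E\cap[r]|}<2t_{r-1}/D.
\end{equation}
Then no two points of $S_1$ that agree outside $E$ are linked. By the Erd\H{o}s--Rado lemma, $|S_1|\le m!h^mq^{m-|E|}$. Hence
$$|S|\le(\log q)^{O_m(1)}q^{m-|E|}.$$

If $i=2$, then~\eqref{eq:erase} holds for $E=[m]\cap\{\lfloor lD/2\rfloor+2:\ l\ge1\}$. If $i=3$, it holds for $E=\{r\in[m]:\ r>\lfloor m\psi_3(D)\rfloor+2\}$. In both cases $m-|E|\le m\psi_i(D)+3$. Pass to a subset of $Y$ with $n=\lceil c_mq^m\rceil$ points. For large $q$ and every $D\ge2$, its $D$-ultrametric subsets have at most $n^{\psi_i(D)+4/m}$ points. Taking $m$ large completes the proof of Theorem~\ref{thm:upper}.\qed

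\begin{thebibliography}{99}

\bibitem{BLMN} Y.~Bartal, N.~Linial, M.~Mendel, and A.~Naor.
On metric Ramsey-type phenomena.
\emph{Ann. of Math. (2)}, 162(2):643--709, 2005.

\bibitem{BFM} J.~Bourgain, T.~Figiel, and V.~Milman.
On Hilbertian subsets of finite metric spaces.
\emph{Israel J. Math.}, 55(2):147--152, 1986.

\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the $0$-extension problem.
\emph{SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FH} D.-J. Feng and W.~Huang.
Variational principle for weighted topological pressure.
\emph{J. Math. Pures Appl.}, 106(3):411--452, 2016.

\bibitem{How} J.~D. Howroyd.
On dimension and on the existence of sets of finite positive Hausdorff measure.
\emph{Proc. London Math. Soc. (3)}, 70(3):581--604, 1995.

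\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
\emph{Contemp. Math.}, 26:189--206, 1984.

\bibitem{Mat96} J.~Matou\v{s}ek.
On the distortion required for embedding finite metric spaces into normed spaces.
\emph{Israel J. Math.}, 93:333--344, 1996.

\bibitem{Mattila} P.~Mattila.
\emph{Geometry of sets and measures in Euclidean spaces}.
Cambridge University Press, 1995.

\bibitem{Men26} M.~Mendel.
Regular ultrametric skeletons.
Preprint, arXiv:2607.18525, 2026.

\bibitem{MN07} M.~Mendel and A.~Naor.
Ramsey partitions and proximity data structures.
\emph{J. Eur. Math. Soc.}, 9(2):253--275, 2007.

\bibitem{MN13} M.~Mendel and A.~Naor.
Ultrametric subsets with large Hausdorff dimension.
\emph{Invent. Math.}, 192(1):1--54, 2013. arXiv:1106.0879.

\bibitem{MN-skel} M.~Mendel and A.~Naor.
Ultrametric skeletons.
\emph{Proc. Natl. Acad. Sci. USA}, 110(48):19256--19262, 2013.

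\bibitem{NT} A.~Naor and T.~Tao.
Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem.
\emph{Israel J. Math.}, 192(1):489--504, 2012.

\bibitem{VT} I.~A. Vestfrid and A.~F. Timan.
A universality property of Hilbert spaces.
\emph{Dokl. Akad. Nauk SSSR}, 246(3):528--530, 1979.

\end{thebibliography}

\end{document}
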